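\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf A short proof of the multiplicity of semiclassical states
for nonlinear Schr\"odinger equations with electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note concerns the nonlinear Schr\"odinger equation
\[
i\e\,\de_t\psi=\Big(\frac{\e}{i}\nabla-A(x)\Big)^2\psi+\mathcal U(x)\psi
-K(x)|\psi|^{p-1}\psi,\qquad x\in\Rn,\ n\ge2,
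\]
with magnetic potential $A\colon\Rn\to\Rn$ and electric potential
$\mathcal U\colon\Rn\to\R$. Here $p>1$, and $p<\frac{n+2}{n-2}$ when $n\ge3$.
Put $1+V=\mathcal U-\mu$. A standing wave
$\psi=e^{-i\mu t/\e}u(x/\e)$ corresponds to a solution $u\in H^1(\Rn,\C)$ of
\begin{equation}\tag{$S_\e$}
\Big(\frac{\nabla}{i}-A(\e x)\Big)^2u+u+V(\e x)u=K(\e x)|u|^{p-1}u .
\end{equation}
Solutions come in orbits $\{e^{i\sigma}u\}_{\sigma\in\R}$, and we count orbits.
As $\e\to0$, the location of single-peak solutions is governed by
\begin{equation}\label{Lambda}
\Lambda(y)=(1+V(y))^{\theta}K(y)^{-2/(p-1)},\qquad
\theta=\frac{p+1}{p-1}-\frac n2 .
\end{equation}

For $A=0$, Floer and Weinstein \cite{FW} constructed solutions concentrating at a
non-degenerate critical point of $V$. Ambrosetti, Malchiodi and Secchi \cite{AMS}
treated non-degenerate critical manifolds of $\Lambda$; see also the book \cite{AM}.
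The magnetic equation was studied variationally by Esteban and Lions \cite{EL}.
Concentration at minima was obtained by Kurata \cite{Ku}, by Cingolani \cite{Ci},
and by Cingolani, Jeanjean and Tanaka \cite{CJT}. Cingolani and Secchi \cite{CS}
extended the multiplicity theorem of \cite{AMS} to $(S_\e)$, and it is their
theorem that we prove again.

The proofs in \cite{AMS,CS} are quantitative. One estimates the error of an
approximate solution, inverts the Hessian on the complement of a moving tangent
space by a cut-off argument, and solves a projected equation for a correction $w$.
One then estimates $w$ and its derivative, with an exponent depending on whether
$p<2$, and expands the reduced functional and its gradient term by term. We show
that {\sl these estimates can all be replaced by continuity at $\e=0$}.

The argument runs as follows. We add to the energy a sum of $n+1$ squares, which
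pins the phase of $u$ and ties its centre to a point $y/\e$. The ground state
becomes a non-degenerate critical point in the whole space, so there is nothing to
project. In coordinates centred at $y/\e$, and after inverting the linear part of
the equation, the ordinary implicit function theorem applies at $\e=0$. It gives a
critical point of the pinned energy, with critical value $\Psi_\e(y)$. We then
differentiate $\Psi_\e$ in two ways.
\begin{itemize}
\item In the centred coordinates only the potentials depend on $y$. This shows that
$\nabla\Psi_\e$ converges to a multiple of $\nabla\Lambda$.
\item In the original coordinates only the pinning term depends on $y$. This shows
that the pinning term vanishes wherever $\nabla\Psi_\e=0$, so that we have a
solution of $(S_\e)$.
\end{itemize}

We begin with the case of a single point.

\begin{theorem}\label{th:point}
Suppose that
\begin{itemize}
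\item[(K1)] $K\in C^2(\Rn)$, $K>0$, and $K$, $K''$ are bounded;
\item[(V1)] $V\in C^2(\Rn)$, $\inf(1+V)>0$, and $V$, $V''$ are bounded;
\item[(A1)] $A\in C^1(\Rn,\Rn)$, and $A$ and its Jacobian are bounded.
\end{itemize}
Let $x_0$ be a non-degenerate critical point of $\Lambda$. Then, for all small
$\e>0$, $(S_\e)$ has an orbit of solutions concentrating near $x_0$.
\end{theorem}

A smooth compact manifold $M$ of critical points of $\Lambda$ is
\emph{non-degenerate} if $\Lambda''$ is non-degenerate on each normal space of $M$.
We write $\ell(M)$ for one plus the largest number of classes of positive degree in
$H^*(M;\R)$ whose cup product is not zero. Let $U$ be the positive radial solution
in $H^1(\Rn)$ of $-\Delta U+U=U^p$, and put
\[
U_y(x)=\Big(\frac{1+V(y)}{K(y)}\Big)^{1/(p-1)}U\big((1+V(y))^{1/2}x\big).
\]

\begin{theorem}[{\cite[Theorem 1.2]{CS}}]\label{th:main}
Suppose (K1), (V1), (A1), and let $M$ be a smooth, compact, non-degenerate manifold
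of critical points of $\Lambda$. Then, for all small $\e>0$, $(S_\e)$ has at least
$\ell(M)$ distinct orbits of solutions concentrating near points of $M$. More
precisely, each of these orbits contains a solution $u_\e$ for which there is
$y_\e\in\Rn$ such that, as $\e\to0$,
\begin{equation}\label{conc}
\operatorname{dist}(y_\e,M)\to0,\qquad
u_\e-e^{iA(y_\e)\cdot x}\,U_{y_\e}(x-y_\e/\e)\to0
\quad\text{in }H^1\cap L^\infty .
\end{equation}
\end{theorem}

In the arXiv version of \cite{CS} the factor $K^{-2/(p-1)}$ is misprinted in the
denominator of $\Lambda$. The energy identity through which $\Lambda$ is introduced
there gives \eqref{Lambda}, as in \cite{AMS}; see \eqref{energy} below.

Apart from textbook analysis and topology, we quote only the classical description
\eqref{kernel} of the kernel at $U$, on which the earlier proofs also rest. The
last step is a known finite dimensional theorem. It is quoted in \cite{AMS,CS}; we
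include its standard proof.

The individual devices have precedents. The overall plan, a reduction followed by a
cup-length count, is that of \cite{AMS,CS}. Magnus \cite{Ma} treated non-degenerate
critical points of $V$ by rescaling and an implicit function argument, and implicit
function theorems for linearizations that do not converge in norm are discussed in
\cite{NR}. Removing a kernel by a finite rank term is familiar from Simon
\cite{Si}. Centres of mass and derivatives along translations are basic tools in
\cite{dPF,BT}. A recent reduction in centred coordinates, for the Choquard
equation, is in \cite{Se}. Our contribution is the pinning term \eqref{pin} and its
use in the two systems of coordinates.

\begin{center}\textbf{Notation}\end{center}
\begin{enumerate}
\item $E=H^1(\Rn,\C)$, regarded as a real Hilbert space. Integrals are over $\Rn$.
\item $W=1+V$, $g(v)=|v|^{p-1}v$ and $q=(p+1)/p$.
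\item $L^2$ and $L^q$ are embedded in $E^*$ by $\langle h,\phi\rangle=\re\int h\bar\phi$.
\item A critical point is non-degenerate if the Hessian is an isomorphism $E\to E^*$.
\end{enumerate}

\section{The variational framework}

The solutions of $(S_\e)$ are the critical points of the $C^2$ functional
\[
f_\e(u)=\frac12\int\Big(\Big|\Big(\frac\nabla i-A(\e x)\Big)u\Big|^2+W(\e x)|u|^2\Big)
-\frac1{p+1}\int K(\e x)|u|^{p+1},\qquad u\in E .
\]
For $\e>0$ and $y\in\Rn$, the formula
$(T_{\e,y}v)(x)=e^{iA(y)\cdot x}\,v(x-y/\e)$ defines an isomorphism of $E$. It is
uniformly bounded and strongly continuous in $y$. With $a(x)=A(y+\e x)-A(y)$, a
change of variables gives $f_\e(T_{\e,y}v)=F(\e,y,v)$, where
\[
F(\e,y,v)=\frac12\int\Big(\Big|\Big(\frac\nabla i-a\Big)v\Big|^2+W(y+\e x)|v|^2\Big)
-\frac1{p+1}\int K(y+\e x)|v|^{p+1}.
\]
This expression also makes sense at $\e=0$, where $a=0$. The function $U_y$ is a
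critical point of $F(0,y,\cdot)$, it depends continuously on $y$ in $E$, and
\begin{equation}\label{energy}
F(0,y,U_y)=\Big(\frac12-\frac1{p+1}\Big)K(y)\int U_y^{p+1}=C_1\Lambda(y),
\qquad C_1=\Big(\frac12-\frac1{p+1}\Big)\int U^{p+1}.
\end{equation}

We define the \emph{pinned functional} $G(\e,y,v)=F(\e,y,v)+P(v)$ by
\begin{equation}\label{pin}
P=\frac12\sum_{j=0}^n b_j^2,\qquad
b_0(v)=\int e^{-|x|^2}\im v,\qquad
b_j(v)=\frac1{p+1}\int\tanh(x_j)\,|v|^{p+1}\quad(1\le j\le n).
\end{equation}
Since $U_y$ is real and radial, every $b_j$ vanishes at $U_y$. So $U_y$ is also a
critical point of $G(0,y,\cdot)$, with the same value. We have
\begin{equation}\label{DG}
D_vG=H_{\e,y}v-K(y+\e x)g(v)+P'(v),
\end{equation}
where
\begin{align*}
H_{\e,y}v&=-\Delta v+i\Div(av)+i\,a\cdot\nabla v+\big(|a|^2+W(y+\e x)\big)v,\\
P'(v)&=b_0(v)\,ie^{-|x|^2}+\sum_{j=1}^n b_j(v)\tanh(x_j)\,g(v).
\end{align*}

\begin{lemma}\label{lem:reg}
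\begin{itemize}
\item[(i)] The maps $g,P'\colon E\to L^q$ are $C^1$, and their derivatives at each
point are compact operators.
\item[(ii)] The operators $H_{\e,y}\colon E\to E^*$ are invertible. Their inverses
are uniformly bounded and strongly continuous in $(\e,y)\in[0,\infty)\times\Rn$.
\item[(iii)] For fixed $\e\ge0$, both $G$ and $D_vG$ are $C^1$ in $(y,v)$.
Moreover, $\nabla_yG$ is continuous on $[0,\infty)\times\Rn\times E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $p>1$, the Nemytskii operator $g\colon L^{p+1}\to L^q$ is $C^1$. On every
measurable set $D$,
\[
\|g'(v)\phi\|_{L^q(D)}\le p\,\|v\|_{L^{p+1}(D)}^{p-1}\|\phi\|_{L^{p+1}(D)} .
\]
Apply this to a large ball, where Rellich's theorem holds, and to its complement,
where $v$ is small. It follows that $g'(v)\colon E\to L^q$ is compact. The operator
$P''(v)$ is the sum of a finite rank operator and a bounded multiple of $g'(v)$.

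For (ii) and (iii) we use a consequence of dominated convergence. If $c(t,x)$ is
bounded and continuous, then $(t,h)\mapsto c(t,\cdot)h$ is continuous into $L^s$
for $h\in L^s$, $1\le s<\infty$. If $\de_tc$ is bounded and continuous too, this
map is $C^1$, with $t$-derivative $\de_tc(t,\cdot)h$. Now $\nabla V$ and $\nabla K$
are bounded, by Taylor's formula. Hence the coefficients $a$, $|a|^2$, $W(y+\e x)$,
$K(y+\e x)$ and their first derivatives in $y$ are bounded and continuous in
$(\e,y,x)$. In \eqref{DG} they multiply $v,\nabla v\in L^2$ or $g(v)\in L^q$. This
proves (iii), because
\[
F=\tfrac12\langle H_{\e,y}v,v\rangle-\tfrac1{p+1}\langle K(y+\e x)g(v),v\rangle .
\]
It also shows that $H_{\e,y}$ is strongly continuous.

Finally, $\inf W>0$ and
$|\nabla v|^2\le2|(\frac\nabla i-a)v|^2+8\|A\|_\infty^2|v|^2$, so $H_{\e,y}$ is
uniformly coercive. Its inverse is therefore uniformly bounded, and it is strongly
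continuous by the identity $H_t^{-1}-H_{t_0}^{-1}=H_t^{-1}(H_{t_0}-H_t)H_{t_0}^{-1}$.
\end{proof}

\section{The invertibility of the pinned Hessian}

In general $D_v^2G$ is not norm continuous at $\e=0$, because $W(y+\e x)$ need not
converge uniformly in $x$. This obstacle disappears if we replace $D_vG$ by
\[
\Gamma(\e,y,v)=H_{\e,y}^{-1}D_vG(\e,y,v)
=v-H_{\e,y}^{-1}\big(K(y+\e x)g(v)-P'(v)\big).
\]

\begin{lemma}\label{lem:cont}
The maps $\Gamma$ and $D_v\Gamma$ are continuous on $[0,\infty)\times\Rn\times E$,
the latter in operator norm. Moreover, $I-D_v\Gamma$ is compact.
\end{lemma}

\begin{proof}
Put $t=(\e,y,v)$. By Lemma \ref{lem:reg}, $\Gamma$ is continuous and $I-D_v\Gamma$
is a difference of two products $S_tC_t$. In each of them $S_t\colon L^q\to E$ is
uniformly bounded and strongly continuous, while $C_t\colon E\to L^q$ is compact
and norm continuous. Write
\[
S_tC_t-S_{t_0}C_{t_0}=S_t(C_t-C_{t_0})+(S_t-S_{t_0})C_{t_0}.
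\]
Both terms tend to zero in norm as $t\to t_0$. For the second, this is because
strong convergence of uniformly bounded operators is uniform on compact sets.
\end{proof}

Recall that $U\in H^2(\Rn)$ and that, in $H^1(\Rn,\R)$,
\begin{equation}\label{kernel}
\ker(-\Delta+1-pU^{p-1})=\operatorname{span}\{\de_1U,\dots,\de_nU\},\qquad
\ker(-\Delta+1-U^{p-1})=\R U;
\end{equation}
see \cite{We,Kw} or \cite{CGNT}. Up to scaling, $L=D_v^2F(0,y,U_y)$ acts by the
first operator on real parts and by the second on imaginary parts. So $\ker L$ is
spanned over $\R$ by $\zeta_0=iU_y$ and $\zeta_k=\de_kU_y$, $1\le k\le n$.

\begin{lemma}\label{lem:inv}
For every $y\in\Rn$, the operator $D_v\Gamma(0,y,U_y)$ is invertible.
\end{lemma}

\begin{proof}
By the Fredholm alternative, it suffices to show that $D_v^2G(0,y,U_y)$ is
injective. Put $\beta_j=b_j'(U_y)\in E^*$. Since $b_j(U_y)=0$,
\[
D_v^2G(0,y,U_y)\phi=L\phi+\sum_{j=0}^n\beta_j(\phi)\,\beta_j .
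\]
The matrix $\big(\beta_j(\zeta_k)\big)$ is diagonal and invertible. Indeed, for
$j,k\ge1$ we have $\beta_0(\zeta_k)=\beta_j(\zeta_0)=0$ and, integrating by parts,
\[
\beta_j(\zeta_k)=-\frac{\delta_{jk}}{p+1}\int\sech^2(x_j)\,U_y^{p+1},
\qquad\text{while}\qquad \beta_0(\zeta_0)=\int e^{-|x|^2}U_y>0 .
\]
Suppose $L\phi+\sum_j\beta_j(\phi)\beta_j=0$. Testing with $\zeta_k$ and using the
symmetry of $L$ gives $\beta_k(\phi)=0$ for every $k$. Hence $L\phi=0$, so
$\phi=\sum_kt_k\zeta_k$. Applying $\beta_k$ gives $t_k=0$.
\end{proof}

\section{The finite dimensional reduction}

Fix an open ball $\Omega\subset\Rn$ containing $M$.

\subsection{Solving the pinned problem}

\begin{lemma}\label{lem:v}
There are $\e_0>0$ and a continuous map $(\e,y)\mapsto v_{\e,y}$ from
$[0,\e_0]\times\overline\Omega$ to $E$ such that $v_{0,y}=U_y$ and $v_{\e,y}$ is a
non-degenerate critical point of $G(\e,y,\cdot)$. Moreover,
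$b_j(iv_{\e,y})=b_j(v_{\e,y})$ for $j\ge1$, $b_0(iv_{\e,y})>0$ and $b_0(v_{\e,y})=0$.
\end{lemma}

\begin{proof}
The first assertion is the implicit function theorem, with a parameter on which the
equation depends continuously. Explicitly, consider
\[
w\mapsto w-D_v\Gamma(0,y,U_y)^{-1}\,\Gamma(\e,y,U_y+w).
\]
By Lemmas \ref{lem:cont} and \ref{lem:inv}, this map and its derivative in $w$ are
continuous in $(\e,y,w)$. Both vanish on the compact set
$\{0\}\times\overline\Omega\times\{0\}$. So there is a closed ball about $0$ in $E$
which, for all small $\e$ and all $y\in\overline\Omega$, is mapped into itself with
derivative of norm at most $\frac12$. The fixed point $w_{\e,y}$ is continuous in
$(\e,y)$ and vanishes at $\e=0$. At $v_{\e,y}=U_y+w_{\e,y}$ we have $\Gamma=0$, and
$D_v\Gamma=H_{\e,y}^{-1}D_v^2G$ is invertible by the Neumann series.

Write $v=v_{\e,y}$. Since $b_0(iU_y)>0$, we have $b_0(iv)>0$ after decreasing
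$\e_0$. The functionals $F,b_1,\dots,b_n$ are invariant under
$v\mapsto e^{i\sigma}v$. Hence $0=\langle D_vG,iv\rangle=b_0(v)\,b_0(iv)$, and
$b_0(v)=0$.
\end{proof}

\subsection{The finite dimensional functional}

For $0\le\e\le\e_0$ and $y\in\Omega$, set
\[
\Psi_\e(y)=G(\e,y,v_{\e,y}).
\]
We use the following fact twice. Let $J(y,v)$ and $D_vJ(y,v)$ be $C^1$, and let
$y\mapsto v_y$ be a continuous family of non-degenerate critical points of
$J(y,\cdot)$. By the implicit function theorem $v_y$ is $C^1$ in $y$, and by the
chain rule
\begin{equation}\label{env}
\nabla_y\big[J(y,v_y)\big]=(\nabla_yJ)(y,v_y).
\end{equation}

\begin{lemma}\label{lem:C1}
As $\e\to0$, $\nabla\Psi_\e\to C_1\nabla\Lambda$ uniformly in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reg}(iii), we may apply \eqref{env} to $J=G(\e,\cdot,\cdot)$ for
each $\e\in[0,\e_0]$. Thus $v_{\e,y}$ is $C^1$ in $y$, and
$\nabla\Psi_\e(y)=(\nabla_yG)(\e,y,v_{\e,y})$. The right-hand side is continuous,
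hence uniformly continuous, on $[0,\e_0]\times\overline\Omega$. Finally,
$\Psi_0=C_1\Lambda$ by \eqref{energy}.
\end{proof}

\begin{lemma}\label{lem:sol}
Let $0<\e\le\e_0$. Then $\Psi_\e\in C^2(\Omega)$. If $\nabla\Psi_\e(y)=0$, then
$u_{\e,y}=T_{\e,y}v_{\e,y}$ is a nonzero solution of $(S_\e)$. Distinct critical
points of $\Psi_\e$ give distinct orbits.
\end{lemma}

\begin{proof}
In the original coordinates the pinned functional is
\[
J(y,u)=G(\e,y,T_{\e,y}^{-1}u)=f_\e(u)+\frac12\sum_{j=0}^nB_j(y,u)^2,
\]
where $B_j(y,u)=b_j(T_{\e,y}^{-1}u)$, that is,
\[
B_0=\im\int e^{-|x-y/\e|^2-iA(y)\cdot x}\,u,\qquad
B_j=\frac1{p+1}\int\tanh(x_j-y_j/\e)\,|u|^{p+1}\quad(j\ge1).
\]
The weights in these integrals are $C^1$ functions of $y$, with values in $L^2$ and
$L^\infty$ respectively. So $J$ and $D_uJ$ are $C^1$. Since $T_{\e,y}$ is an
isomorphism depending strongly continuously on $y$, the $u_{\e,y}$ form a
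continuous family of non-degenerate critical points of $J(y,\cdot)$. Also
$J(y,u_{\e,y})=\Psi_\e(y)$.

We apply \eqref{env}. The term $f_\e$ does not depend on $y$, and
$B_0(y,u_{\e,y})=0$ by Lemma \ref{lem:v}. Therefore, with $v=v_{\e,y}$,
\begin{equation}\label{key}
\de_j\Psi_\e(y)=-\frac{b_j(v)}{(p+1)\,\e}\int\sech^2(x_j)\,|v|^{p+1},
\qquad 1\le j\le n .
\end{equation}
The right-hand side is $C^1$ in $y$ because $v_{\e,y}$ is, so $\Psi_\e\in C^2$.
The integral is positive, since $b_0(iv)>0$ forces $v\ne0$. Hence at a critical
point of $\Psi_\e$ all the $b_j(v)$ vanish. Then $P'(v)=0$, so $D_vF(\e,y,v)=0$,
which means $f_\e'(u_{\e,y})=0$.

At such a point, $y_j/\e$ is the zero of the strictly decreasing function
\[
t\mapsto\int\tanh(x_j-t)\,|u_{\e,y}|^{p+1}.
\]
So $y$ is determined by $|u_{\e,y}|$, and hence by the orbit of $u_{\e,y}$.
\end{proof}

\section{Proof of the main results}

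It remains to count the critical points of $\Psi_\e$. The following theorem is
known; see Conley and Zehnder \cite{CZ} and Chang \cite[Chapter II, Theorem 6.4]{Ch}.
The proof is the usual Lusternik--Schnirelman argument, written so that no
orientability is assumed.

\begin{theorem}\label{th:top}
Let $M\subset\Omega$ be a smooth, compact, non-degenerate manifold of critical
points of $h\in C^2(\Omega)$. There are $\delta>0$ and a compact neighbourhood
$N\subset\Omega$ of $M$, with $\nabla h\ne0$ on $N\setminus M$, such that every
$\Psi\in C^2(\Omega)$ satisfying $|\nabla\Psi-\nabla h|<\delta$ on $N$ has at least
$\ell(M)$ critical points in $N$.
\end{theorem}

\begin{proof}
Treating the components separately, we may assume that $M$ is connected.

\emph{The flow.} Split the normal bundle smoothly as $\nu^+\oplus\nu^-$, with $h''$
positive definite on $\nu^+$ and negative definite on $\nu^-$. In tubular
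coordinates put
\[
N=\{m+\xi_++\xi_-:\ m\in M,\ \xi_\pm\in\nu_m^\pm,\ |\xi_\pm|\le r\},\qquad
N^-=N\cap\{|\xi_-|=r\},
\]
and let $Z=\xi_+-\xi_-$. For small $r$ we have, on $N\setminus M$,
\[
\nabla h\cdot Z=h''(m)[\xi_+,\xi_+]-h''(m)[\xi_-,\xi_-]+o(|\xi_+|^2+|\xi_-|^2)>0 .
\]
Choose $\delta$ so small that $\nabla\Psi\cdot Z>0$ on
$N'=N\cap\{\max|\xi_\pm|\ge r/2\}$. Let $Y=\chi Z+(1-\chi)\nabla\Psi$, where the
smooth cut-off $0\le\chi\le1$ equals $1$ near $\de N$ and $0$ on $N\setminus N'$.
Then $\nabla\Psi\cdot Y>0$ on $N$, except at the critical points of $\Psi$. Near
$\de N$ the flow of $-Y$ is $(m,e^{-t}\xi_+,e^t\xi_-)$, so it leaves $N$ only
through $N^-$, and transversally. Stopping it on $N^-$ gives a continuous semiflow
$\eta_t$ on $N$ which fixes $N^-$.

\emph{The deformation.} We may assume that $\Psi$ has finitely many critical points
in $N$. Put $N^c=N^-\cup\{x\in N:\Psi(x)<c\}$. Given $c$, let $B$ be a union of
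disjoint open balls of radius $2\rho$, with closures in the interior of $N$,
centred at the critical points of level $c$. If there are none, $B$ is empty. For
small $s>0$ we have $\nabla\Psi\cdot Y\ge\kappa>0$ on $N\cap\{|\Psi-c|\le s\}$
outside the concentric balls of radius $\rho$. Put $T=\rho/\max_N|Y|$ and decrease
$s$ so that $2s\le\kappa T$. An orbit that meets one of the smaller balls during
$[0,T]$ lies in $B$ at time $T$. Consequently
\begin{equation}\label{def}
\eta_T(N^{c+s})\subset N^{c-s}\cup B .
\end{equation}

\emph{The count.} Let $\mathcal O$ be the real orientation system of $\nu^-$,
pulled back to $N$. For $0\ne\omega\in H^*(N,N^-;\mathcal O)$, define the finite
number
\[
c(\omega)=\sup\{c:\ \omega\text{ restricts to zero on }(N^c,N^-)\}.
\]
Take $c=c(\omega)$ in \eqref{def}. A class that vanishes on $(N^{c-s}\cup B,N^-)$
vanishes on $(N^{c+s},N^-)$, by homotopy invariance. The class $\omega$ vanishes on
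$(N^{c-s},N^-)$ but not on $(N^{c+s},N^-)$. So $B$ is not empty, and $c(\omega)$ is
a critical value.

Now let $\alpha\in H^*(N;\R)=H^*(M;\R)$ have positive degree. It vanishes on $B$.
Since $N^{c-s}$ and $B$ are open in their union, $\omega\cup\alpha$ vanishes on
$(N^{c-s}\cup B,N^-)$. Thus $c(\omega\cup\alpha)>c(\omega)$ whenever
$\omega\cup\alpha\ne0$.

The pair $(N,N^-)$ retracts onto the disc and sphere bundles of $\nu^-$. By the
Thom isomorphism there is a class $\tau$ such that $\alpha\mapsto\tau\cup\alpha$
maps $H^*(M;\R)$ isomorphically onto $H^*(N,N^-;\mathcal O)$. Take classes of
positive degree with $\alpha_1\cup\dots\cup\alpha_{\ell(M)-1}\ne0$. Then
\[
c(\tau)<c(\tau\cup\alpha_1)<\dots<c(\tau\cup\alpha_1\cup\dots\cup\alpha_{\ell(M)-1})
\]
are $\ell(M)$ critical values of $\Psi$ in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:C1} and \ref{lem:sol}, Theorem \ref{th:top} applies to
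$h=C_1\Lambda$ and $\Psi=\Psi_\e$ for all small $\e>0$. So $\Psi_\e$ has at least
$\ell(M)$ critical points in $N$. By Lemma \ref{lem:sol}, they give $\ell(M)$
distinct orbits of solutions of $(S_\e)$.

Let $y_\e$ be any of these points, and put $v_\e=v_{\e,y_\e}$ and
$u_\e=T_{\e,y_\e}v_\e$. Lemma \ref{lem:C1} gives $\nabla\Lambda(y_\e)\to0$. As
$\nabla\Lambda\ne0$ on $N\setminus M$, it follows that
$\operatorname{dist}(y_\e,M)\to0$. Lemma \ref{lem:v} gives $v_\e-U_{y_\e}\to0$ in
$E$. Applying $T_{\e,y_\e}$, we obtain the $H^1$ convergence in \eqref{conc}.

Finally, the equation $H_{\e,y_\e}v_\e=K(y_\e+\e x)g(v_\e)$ and (A1) give
\[
|\Delta v_\e|\le C\big(|\nabla v_\e|+|v_\e|+|v_\e|^p\big),
\]
with $C$ independent of $\e$. Since $p$ is subcritical and $v_\e$ is bounded in
$E$, the usual elliptic bootstrap on unit balls bounds $v_\e$ in $C^1(\Rn)$,
uniformly in $\e$. So $v_\e-U_{y_\e}$ is uniformly Lipschitz and tends to zero in
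$L^2$. It therefore tends to zero uniformly.
\end{proof}

Theorem \ref{th:point} is the case $M=\{x_0\}$, for which $\ell(M)=1$.

\begin{thebibliography}{99}\small

\bibitem{AM} A. Ambrosetti and A. Malchiodi, \emph{Perturbation Methods and
Semilinear Elliptic Problems on $\Rn$}, Progr. Math. 240, Birkh\"auser, 2006.

\bibitem{AMS} A. Ambrosetti, A. Malchiodi and S. Secchi, Multiplicity results for
some nonlinear Schr\"odinger equations with potentials, \emph{Arch. Ration. Mech.
Anal.} 159 (2001), 253--271; arXiv:math/0011195.

\bibitem{BT} J. Byeon and K. Tanaka, Semi-classical standing waves for nonlinear
Schr\"odinger equations at structurally stable critical points of the potential,
\emph{J. Eur. Math. Soc.} 15 (2013), 1859--1899.

\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple
Solution Problems}, Birkh\"auser, 1993.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of
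linearized operators for NLS solitary waves, \emph{SIAM J. Math. Anal.} 39 (2007),
1070--1111.

\bibitem{Ci} S. Cingolani, Semiclassical stationary states of nonlinear
Schr\"odinger equations with an external magnetic field, \emph{J. Differential
Equations} 188 (2003), 52--79.

\bibitem{CJT} S. Cingolani, L. Jeanjean and K. Tanaka, Multiple complex-valued
solutions for nonlinear magnetic Schr\"odinger equations, arXiv:1604.06188.

\bibitem{CS} S. Cingolani and S. Secchi, Semiclassical limit for nonlinear
Schr\"odinger equations with electromagnetic fields, \emph{J. Math. Anal. Appl.}
275 (2002), 108--130; arXiv:math/0107047.

\bibitem{CZ} C. Conley and E. Zehnder, The Birkhoff--Lewis fixed point theorem and
a conjecture of V.~I. Arnold, \emph{Invent. Math.} 73 (1983), 33--49.

\bibitem{dPF} M. del Pino and P. Felmer, Semi-classical states of nonlinear
Schr\"odinger equations: a variational reduction method, \emph{Math. Ann.} 324
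(2002), 1--32.

\bibitem{EL} M. J. Esteban and P.-L. Lions, Stationary solutions of nonlinear
Schr\"odinger equations with an external magnetic field, in \emph{Partial
Differential Equations and the Calculus of Variations}, Vol. I, Birkh\"auser, 1989,
401--449.

\bibitem{FW} A. Floer and A. Weinstein, Nonspreading wave packets for the cubic
Schr\"odinger equation with a bounded potential, \emph{J. Funct. Anal.} 69 (1986),
397--408.

\bibitem{Ku} K. Kurata, Existence and semi-classical limit of the least energy
solution to a nonlinear Schr\"odinger equation with electromagnetic fields,
\emph{Nonlinear Anal.} 41 (2000), 763--778.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in
$\Rn$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{Ma} R. Magnus, On multi-lump solutions to the non-linear Schr\"odinger
equation, \emph{Electron. J. Differential Equations} 1998, No. 29, 1--24.

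\bibitem{NR} N. N. Nefedov and L. Recke, A common approach to singular perturbation
and homogenization I: Quasilinear ODE systems, arXiv:2309.15611.

\bibitem{Se} S. Secchi, Perturbation results for the Choquard equation in the
sublinear case, arXiv:2611.22590.

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations,
with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\bibitem{We} M. I. Weinstein, Modulational stability of ground states of nonlinear
Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.

\end{thebibliography}
\end{document}
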